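\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathit{st}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\alert}[1]{\textbf{#1}}

\begin{document}

\title{An initial algebra theorem for De Bruijn monads}
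\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschowitz, Hirschowitz, Lafont, and Maggesi proved that every binding
signature has an initial model in De Bruijn monads. We give necessary and
sufficient conditions for initiality for their two more general notions of
signature, without any accessibility assumption. For parametric modules
satisfying a weak form of preservation of intersections, Lambek's lemma has a
converse: a model is initial iff it is a fixed point without proper submodels,
and every pre-fixed point contains an initial model. In particular, an
arbitrary structurally strong endofunctor $\Sigma$ has an initial model iff
$|\Sigma\kappa|\le\kappa$ for some infinite cardinal $\kappa$. For unrestricted
parametric modules we show that the converse fails, and that initiality is not
even determined by the monads of any bounded size.
\end{abstract}

\maketitle

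\section{Introduction}

This paper asks when a signature for syntax with variable binding has an
initial model. We work in the setting of Hirschowitz, Hirschowitz, Lafont, and
Maggesi~\cite{HHLM}. There, a model is a \alert{De Bruijn monad}, i.e., a set of
terms with variables indexed by $\N$ and a substitution operation, together with
constructors that are compatible with substitution. Their main theorem states
that every binding signature has an initial model, namely De Bruijn's encoding
of its terms.

They also place binding signatures inside two wider classes of signatures:
\begin{itemize}
\item the \alert{structurally strong endofunctors} on sets, and, more generally,
\item the \alert{parametric De Bruijn modules}.
\end{itemize}
In both classes, initiality is left open beyond binding signatures; for the
first one, an extension under accessibility assumptions is
anticipated~\cite[\S5]{HHLM}. The picture is similar for modules over ordinary
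monads, or over monoids in a monoidal category. Several sufficient conditions
are known, but Lamiaux and Ahrens~\cite{LA} record that there is no known
criterion for such a signature to have an initial model.

We provide such a criterion for De Bruijn monads. It covers all structurally
strong endofunctors and a large class of parametric modules. We also show that
no criterion of the same kind covers all parametric modules.

\subsection{Overview}
A parametric module $M$ assigns to each De Bruijn monad $X$ a set $M(X)$ of
``constructors applied to arguments'', on which substitution acts. A model is a
De Bruijn monad $X$ with a map $\alpha\colon M(X)\to X$ commuting with
substitution. Together with the variables map $v$, this yields a map
\[ [v,\alpha]\colon \N+M(X)\to X. \]
We call the model a \alert{pre-fixed point} when this map is injective, and a
\alert{fixed point} when it is bijective. By a variant of Lambek's lemma, an
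initial model is a fixed point without proper submodels.

One would like the converse to hold, so that initiality could be checked by
inspecting a single model. The obstacle is that $M(X)$ may depend on
substitution in $X$. Whether two elements of $M(X)$ coincide can depend on
equations between other terms, possibly larger ones. A fixed point might
therefore satisfy equations whose only justification is circular.

Our main result rules this out for \alert{separated} modules
(Definition~\ref{def:separated}). These include all modules preserving binary
intersections, all those induced by structurally strong endofunctors, and all
submodules of either.
\begin{itemize}
\item If $M$ is separated, then a model is initial iff it is a fixed point
  without proper submodels. Moreover, $M$ has an initial model iff it has a
  pre-fixed point, and the least submodel of any pre-fixed point is then initial
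  (Theorem~\ref{thm:main}).
\item A structurally strong endofunctor $\Sigma$, with no further hypothesis,
  has an initial model iff $|\Sigma\kappa|\le\kappa$ for some infinite cardinal
  $\kappa$. The carrier is then $\mu A.\,\N+\Sigma A$
  (Theorem~\ref{thm:strength}). The initiality theorem of~\cite{HHLM} is the
  case of binding signatures.
\item For every infinite cardinal $\kappa$, there are two parametric modules
  which agree on all De Bruijn monads of size at most $\kappa$, such that the
  first has a countable initial model and the second has no initial model
  (Theorem~\ref{thm:nonlocal}).
\end{itemize}
The key step is a transfer lemma (Lemma~\ref{lem:transfer}). It says that an
equation between substitution instances $m[\sigma]$ can be tested without
knowing how the terms $\sigma(n)$ substitute into one another.

One case remains undecided. Separated modules preserve injections, whereas the
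counterexamples of Theorem~\ref{thm:nonlocal} do not. We do not know whether
preservation of injections alone suffices for Theorem~\ref{thm:main}.

\subsection{Plan of the paper}
In~\S\ref{s:monads}, we recall De Bruijn monads, parametric modules, and their
models. In~\S\ref{s:main}, we introduce separated modules and prove the main
theorem. We apply it to structurally strong endofunctors in~\S\ref{s:strength},
and treat unrestricted modules in~\S\ref{s:limits}. Simple types and equations
are added in~\S\ref{s:types} and~\S\ref{s:equations}, and we conclude
in~\S\ref{s:conclusion}.

\subsection{Related work}
\subsubsection*{Initiality for signatures with strength}
The classical theorems are due to Fiore, Plotkin, and Turi~\cite{FPT} and
Fiore~\cite{Fiore}. Borthelle et al.~\cite{BHL} extend them to skew monoidal
categories, under finitarity assumptions which fail for De Bruijn monads. Fiore
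and Szamozvancev~\cite{FS}, working with context-indexed families, derive
substitution and its laws from the mere existence of an initial algebra. Our
Proposition~\ref{prop:subst} adapts their argument, and we claim no new idea
there.

\subsubsection*{Initiality for modules}
The module-based approach is due to Hirschowitz and Maggesi~\cite{HM}. The
closest work to ours is by Ahrens et al.~\cite{AHLM21}, for monads on sets. They
prove that quotients of binding signatures have initial models, establish
Lambek's lemma for models, and use it to exhibit a signature without initial
model. Our Lemma~\ref{lem:lambek} transposes their version of Lambek's lemma.
Our treatment of equations is the usual quotient construction, as
in~\cite{AHLM19}.

\subsubsection*{Fixed points of functors}
Theorem~\ref{thm:main} is modelled on the Initial Algebra Theorem of Trnkov\'a
et al.~\cite{TAKR,AMM}: under mild assumptions on the base category, an
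endofunctor which preserves monomorphisms and has a pre-fixed point has an
initial algebra. That theorem does not apply to parametric modules, since
$X\mapsto\N+M(X)$ is not an endofunctor on De Bruijn monads. Cardinal criteria
like that of Theorem~\ref{thm:strength} are known for coproducts of
monads~\cite{ABLM}. Our use of monads of operations goes back to
Kelly~\cite{Kelly}. The counterexamples of~\S\ref{s:limits} are inspired by
pathological endofunctors on graphs~\cite{AT}, and by the failure of Siggers'
identity for polymorphisms of complete graphs~\cite{BBKO}.

\subsection{General notation}
We work in set theory with choice. We write $\Pow(A)$ for the powerset of $A$,
and $\inj_1,\inj_2$ for coproduct injections. An \alert{assignment} is a map
with domain $\N$, and a \alert{renaming} is a map $\N\to\N$. Operations on
elements are extended pointwise to assignments, e.g.,
$\sigma[\tau](n)=\sigma(n)[\tau]$.

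\section{De Bruijn monads and their modules}\label{s:monads}
In this section, we recall the definitions we need from~\cite{HHLM}, and then
establish the necessary conditions for a model to be initial.

\subsection{De Bruijn monads}
\begin{defi}
A \alert{De Bruijn monad} is a set $X$ with a map $v\colon\N\to X$ and a map
$X\times X^\N\to X$, written $(x,\sigma)\mapsto x[\sigma]$, such that
\[ x[\sigma][\tau]=x[\sigma[\tau]],\qquad v(n)[\sigma]=\sigma(n),\qquad x[v]=x. \]
A \alert{morphism} $f\colon X\to Y$ is a map such that $f\circ v=v$ and
$f(x[\sigma])=f(x)[f\circ\sigma]$. A \alert{submonad} is a subset $V$ containing
all variables $v(n)$, such that $x[\sigma]\in V$ for all $x\in V$ and
$\sigma\colon\N\to V$.
\end{defi}

\begin{nota}
For any renaming $\rho$, we put $x\{\rho\}=x[v\circ\rho]$. Thus,
$x\{\rho\}[\sigma]=x[\sigma\circ\rho]$. An element $x$ is \alert{closed} when
$x[\sigma]=x$ for all $\sigma$.
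\end{nota}

\begin{exa}
The set $\N$ is the initial De Bruijn monad. Adjoining one closed element yields
a De Bruijn monad $\N+1$, which is initial among De Bruijn monads with a chosen
closed element. Products of De Bruijn monads are computed componentwise.
\end{exa}

\begin{exa}
For any set $\Omega$, the set $\Op(\Omega)$ of all maps $\Omega^\N\to\Omega$ is
a De Bruijn monad, with $v(n)(t)=t(n)$ and
$g[\gamma](t)=g(n\mapsto\gamma(n)(t))$.
\end{exa}

\subsection{Parametric modules and models}
\begin{defi}
A \alert{module} over a De Bruijn monad $X$ is a set $A$ with a map
$A\times X^\N\to A$, written as substitution, such that
$a[\sigma][\tau]=a[\sigma[\tau]]$ and $a[v]=a$. A map between $X$-modules is
\alert{linear} when it commutes with substitution.

A \alert{parametric module} is a functor $M$ from De Bruijn monads to sets,
with an $X$-module structure on each $M(X)$, such that
$M(f)(m[\sigma])=M(f)(m)[f\circ\sigma]$ for all morphisms $f$.
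\end{defi}

\begin{defi}
A \alert{model} of $M$ is a De Bruijn monad $X$ with a linear map
$\alpha\colon M(X)\to X$. A \alert{morphism of models} is a morphism $f$ of De
Bruijn monads such that $f\circ\alpha=\alpha\circ M(f)$.
\end{defi}

\begin{exa}
Let $X^{(k)}$ be the set $X$ with the action
$(x,\sigma)\mapsto x[{\Uparrow^k}\sigma]$, where $({\Uparrow}\sigma)(0)=v(0)$ and
$({\Uparrow}\sigma)(n+1)=\sigma(n)\{i\mapsto i+1\}$. A binding signature $S$ is
a set $O$ of operations, each with an arity $(n_1,\dots,n_p)\in\N^*$. It induces
the parametric module
$M_S(X)=\sum_{o\in O}X^{(n_1)}\times\dots\times X^{(n_p)}$, whose models are the
De Bruijn $S$-algebras~\cite[\S6]{HHLM}.
\end{exa}

\subsection{Minimal models and fixed points}
\begin{nota}
For a submonad $V\subseteq X$, we denote by $M_X(V)$ the image of
$M(V)\to M(X)$.
\end{nota}

\begin{defi}
Let $(X,\alpha)$ be a model of $M$.
\begin{itemize}
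\item A \alert{submodel} is a submonad $V$ such that
  $\alpha(M_X(V))\subseteq V$. It inherits a model structure, for which the
  inclusion is a morphism.
\item The model is \alert{minimal} when it has no proper submodel.
\item It is a \alert{pre-fixed point}, resp.\ a \alert{fixed point}, when
  $[v,\alpha]\colon\N+M(X)\to X$ is injective, resp.\ bijective.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:basic}
For any parametric module $M$:
\begin{enumerate}
\item any family of models has a product, carried by the product of the
  carriers;
\item any model has a least submodel, which is minimal;
\item there is at most one morphism from a minimal model to any given model;
\item an injective morphism into a minimal model is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), put $\alpha(m)=(\alpha_i(M(\pi_i)(m)))_i$. For (ii), $M_X(-)$ is
monotone, so submodels are closed under intersections; and a submodel of a
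submodel is a submodel. For (iii), let $i\colon E\to X$ be the submonad on which
two morphisms $f$ and $g$ agree. Then
$f\alpha M(i)=\alpha M(fi)=\alpha M(gi)=g\alpha M(i)$, so $E$ is a submodel. For
(iv), an injective morphism $p\colon Z\to X$ is an isomorphism of monads onto
$p(Z)$. Hence $\alpha(M_X(p(Z)))=p(\alpha(M(Z)))$, and $p(Z)$ is a submodel.
\end{proof}

The next lemma is the De Bruijn version of a result of Ahrens et
al.~\cite{AHLM21}.
\begin{lem}\label{lem:lambek}
Any initial model is a minimal fixed point.
\end{lem}
\begin{proof}
Let $(X,\alpha)$ be initial. The inclusion of any submodel has a section, so $X$
is minimal. Let now $X^\sharp=\N+M(X)$ and
$\varepsilon=[v,\alpha]\colon X^\sharp\to X$. Take $\inj_1$ as variables map,
and put
\[ \inj_1(n)[\sigma]=\sigma(n),\qquad
   \inj_2(m)[\sigma]=\inj_2(m[\varepsilon\circ\sigma]). \]
By linearity of $\alpha$, we have
$\varepsilon(x[\sigma])=\varepsilon(x)[\varepsilon\circ\sigma]$, from which the
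monad laws for $X^\sharp$ follow. The map $\inj_2\circ M(\varepsilon)$ makes
$X^\sharp$ a model, and $\varepsilon$ a morphism of models. The initial morphism
$i\colon X\to X^\sharp$ thus satisfies $\varepsilon i=\id$. Finally,
$i(v(n))=\inj_1(n)$ and $i(\alpha(m))=\inj_2(M(\varepsilon i)(m))=\inj_2(m)$,
so $i\varepsilon=\id$.
\end{proof}

\section{Initial-algebra semantics of separated modules}\label{s:main}
In this section, we introduce separated modules, prove the transfer lemma, and
deduce the converse of Lemma~\ref{lem:lambek}.

\subsection{Separated modules}
\begin{defi}\label{def:separated}
A parametric module $M$ is \alert{separated} when the following holds for all
morphisms $p\colon Z\to X$ of De Bruijn monads and all submonads
$V_1,V_2\subseteq Z$: if $p$ is injective on $V_1\cup V_2$, then $M(p)$ is
injective on $M_Z(V_1)\cup M_Z(V_2)$.
\end{defi}

Taking $V_1=V_2=Z$, we see that separated modules preserve injections. The
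converse would be immediate if $V_1\cup V_2$ were always a submonad.

\begin{prop}\label{prop:separated}
\leavevmode
\begin{enumerate}
\item If $M$ preserves injections and $M_X(V_1\cap V_2)=M_X(V_1)\cap M_X(V_2)$
  for all submonads $V_1,V_2$ of all $X$, then $M$ is separated.
\item If the underlying functor of $M$ is $X\mapsto\Sigma X$, for some
  endofunctor $\Sigma$ on sets, then $M$ is separated.
\item Separated modules are closed under products, coproducts, and parametric
  submodules.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p$ be injective on $U=V_1\cup V_2$.

(i) Each $M(V_k)\to M(X)$ is injective, so it suffices to consider
$m_1\in M(V_1)$ and $m_2\in M(V_2)$ with the same image in $M(X)$. Since
$p(V_1)\cap p(V_2)=p(V_1\cap V_2)$, this image comes from some
$m_0\in M(V_1\cap V_2)$. By injectivity, $m_0$ is mapped to both $m_1$ and
$m_2$, which thus have the same image in $M(Z)$.

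(ii) As $U$ is non-empty, the injection $U\to X$ has a retraction. Hence
$\Sigma U\to\Sigma X$ is injective, and so $\Sigma p$ is injective on the image
of $\Sigma U$ in $\Sigma Z$. This image contains $M_Z(V_1)$ and $M_Z(V_2)$.

(iii) Products and coproducts are handled componentwise, and submodules by
restriction.
\end{proof}

\subsection{The transfer lemma}
Definition~\ref{def:separated} is about submonads, but the stages by which a
model is generated are not closed under substitution. We therefore need to
control elements $m[\sigma]$ where $m$ comes from a submonad, while $\sigma$
ranges over a larger set.

\begin{defi}
Let $Z$ be a De Bruijn monad.
\begin{itemize}
\item A subset $D\subseteq Z$ is \alert{stable} when it contains all variables,
  and $a\{\rho\}\in D$ for all $a\in D$ and all renamings $\rho$.
\item A \alert{frame} is a pair $(W,L)$ of a submonad $W$ and a stable subset
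  $L$, such that $w[\sigma]\in L$ for all $w\in W$ and $\sigma\colon\N\to L$. It
  is a frame \alert{in $D$} when $L\subseteq D$.
\item For any frame, let
  $M(W,L)=\{m[\sigma]\mid m\in M_Z(W),\ \sigma\colon\N\to L\}\subseteq M(Z)$.
\end{itemize}
\end{defi}

We will use two elementary facts about assignments.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} Any countable family of assignments $\omega_i\colon\N\to Z$ may
  be written $\omega_i=\omega\circ\rho_i$, for a single assignment $\omega$ and
  renamings $\rho_i$.
\item\label{N2} For any $\omega\colon\N\to Z$, there is a map $r\colon Z\to\N$
  such that $\omega\circ r\circ\omega=\omega$.
\end{enumerate}

\begin{lem}\label{lem:transfer}
Let $M$ be separated, and let $p\colon Z\to X$ be a morphism of De Bruijn monads
which is injective on a stable subset $D$. Let $(W_1,L_1)$ and $(W_2,L_2)$ be
frames in $D$, and let $c_k\in M(W_k,L_k)$ for $k=1,2$. If
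$M(p)(c_1)=M(p)(c_2)$, then $c_1=c_2$.
\end{lem}

The idea is to turn each element of $D$ into an operation which first evaluates
its arguments in $Z$, and then treats the results as fresh variables. Composing
such operations creates no equations that fail in $Z$.

\begin{proof}
\emph{Step 1: an evaluation map.} Let $R$ be the set of all maps $Z\to\N$, and
let $\Omega=X^R$. We define a morphism $j\colon X\to\Op(\Omega)$ of De Bruijn
monads and a map $\eta\colon Z\to\Omega$ by
\[ j(x)(t)(r)=x[n\mapsto t(n)(r)],\qquad \eta(z)(r)=v(r(z)). \]
For $a\in Z$ and $\omega\colon\N\to Z$, let
$\langle a,\omega\rangle=j(p(a))(\eta\circ\omega)\in\Omega$. Explicitly,
$\langle a,\omega\rangle(r)=p(a\{r\circ\omega\})$. Since $j\circ p$ is a
morphism, we have
\begin{align}
\langle v(n),\omega\rangle&=\eta(\omega(n)),\label{eq:var}\\
\langle a\{\rho\},\omega\rangle&=\langle a,\omega\circ\rho\rangle,\label{eq:ren}\\
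\langle a[\sigma],\omega\rangle&=j(p(a))(n\mapsto\langle\sigma(n),\omega\rangle).
\label{eq:sub}
\end{align}
For any stable $L$, let $\Omega_L$ be the set of all $\langle a,\omega\rangle$
with $a\in L$. It contains $\eta(Z)$ by~\eqref{eq:var}. We claim that
\[ q\colon\Omega_D\to Z,\qquad q\langle a,\omega\rangle=a[\omega] \]
is well defined. Indeed, let
$\langle a_1,\omega_1\rangle=\langle a_2,\omega_2\rangle$ with $a_1,a_2\in D$.
By~\ref{N1}, \eqref{eq:ren}, and stability of $D$, we may assume
$\omega_1=\omega_2=\omega$. Evaluating at a map $r$ given by~\ref{N2}, we get
$p(a_1\{r\circ\omega\})=p(a_2\{r\circ\omega\})$. As $p$ is injective on $D$, we
have $a_1\{r\circ\omega\}=a_2\{r\circ\omega\}$, and substituting $\omega$ yields
$a_1[\omega]=a_2[\omega]$. This proves the claim. By~\eqref{eq:var}, we have
$q\circ\eta=\id$.

\emph{Step 2: two submonads.} For $k=1,2$, let $V_k$ be the set of pairs
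$(g,z)\in\Op(\Omega)\times Z$ such that, for all $t\colon\N\to\Omega_{L_k}$,
\[ g(t)\in\Omega_{L_k}\qquad\text{and}\qquad q(g(t))=z[q\circ t]. \]
This condition holds for variables and is preserved by substitution, so $V_k$ is
a submonad. Taking $t=\eta\circ v$, we find that $z=q(g(\eta\circ v))$ for any
$(g,z)$ in $V_1$ or $V_2$. Hence the projection
$\pi_1\colon\Op(\Omega)\times Z\to\Op(\Omega)$ is injective on $V_1\cup V_2$.

\emph{Step 3: some elements of $V_k$.} First, let $w\in W_k$. By~\ref{N1}
and~\eqref{eq:ren}, any $t\colon\N\to\Omega_{L_k}$ has the form
$t(n)=\langle\sigma(n),\omega\rangle$ with $\sigma\colon\N\to L_k$.
By~\eqref{eq:sub}, we get $j(p(w))(t)=\langle w[\sigma],\omega\rangle$. This lies
in $\Omega_{L_k}$ by definition of frames, and $q$ maps it to
$w[\sigma][\omega]=w[q\circ t]$. We thus obtain a morphism
\[ u_k\colon W_k\to V_k,\qquad u_k(w)=(j(p(w)),w). \]

Next, let $f\colon\Omega\to\Omega$ be any map extending $\eta\circ q$, and define
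$\varphi\colon\N\to\Op(\Omega)$ by $\varphi(n)(t)=f(t(n))$. For $a\in L_k$ and
$t\colon\N\to\Omega_{L_k}$, we have
\[ j(p(a))[\varphi](t)=j(p(a))(\eta\circ q\circ t)=\langle a,q\circ t\rangle. \]
This lies in $\Omega_{L_k}$, and $q$ maps it to $a[q\circ t]$. Hence the pair
$\widehat a=(j(p(a))[\varphi],a)$ is in $V_k$.

\emph{Step 4: conclusion.} Write $c_k=M(i_k)(m_k)[\sigma_k]$, where
$i_k\colon W_k\to Z$ is the inclusion, $m_k\in M(W_k)$, and
$\sigma_k\colon\N\to L_k$. Let $e_k\in M(\Op(\Omega)\times Z)$ be the image of
\[ M(u_k)(m_k)[\,n\mapsto\widehat{\sigma_k(n)}\,]\in M(V_k). \]
By functoriality of $M$ and associativity of substitution, we have
\[ M(\pi_2)(e_k)=c_k\qquad\text{and}\qquad
   M(\pi_1)(e_k)=M(j)\bigl(M(p)(c_k)\bigr)[\varphi]. \]
The hypothesis thus gives $M(\pi_1)(e_1)=M(\pi_1)(e_2)$. By Step~2 and
separation, $e_1=e_2$. Applying $M(\pi_2)$, we get $c_1=c_2$.
\end{proof}

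\subsection{The initiality theorem}
\begin{prop}\label{prop:injective}
If $M$ is separated, then any morphism $p\colon Z\to X$ from a minimal model to
a pre-fixed point is injective.
\end{prop}
\begin{proof}
For any stable $D\subseteq Z$, let
\[ \Gamma(D)=v(\N)\cup\bigcup_{(W,L)}\alpha(M(W,L)), \]
where $(W,L)$ ranges over all frames in $D$. Clearly, $\Gamma$ is monotone.
Moreover, $\Gamma(D)$ is stable, because
$\alpha(m[\sigma])\{\rho\}=\alpha(m[\sigma\{\rho\}])$ and each $L$ is stable.

If $p$ is injective on $D$, then it is injective on $\Gamma(D)$. Indeed, we have
$p(v(n))=v(n)$ and $p(\alpha(c))=\alpha(M(p)(c))$, and $[v,\alpha]$ is injective
in $X$. So two elements of $\Gamma(D)$ with the same image are either the same
variable, or of the form $\alpha(c_1)$ and $\alpha(c_2)$ with
$c_k\in M(W_k,L_k)$ and $M(p)(c_1)=M(p)(c_2)$. In the latter case, $c_1=c_2$ by
Lemma~\ref{lem:transfer}.

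Now put $D_0=v(\N)$ and $D_{\beta+1}=\Gamma(D_\beta)$, and take unions at limit
ordinals. This is an increasing chain of stable subsets, and by induction $p$ is
injective on each of them. The chain stops at some $D$ with $\Gamma(D)=D$. Let
\[ W=\{w\in Z\mid w[\sigma]\in D\text{ for all }\sigma\colon\N\to D\}. \]
This is a submonad, by the monad laws, and taking $\sigma=v$ shows that
$W\subseteq D$. By construction, $(W,D)$ is a frame in $D$. For all
$m\in M_Z(W)$ and $\sigma\colon\N\to D$, we thus have
\[ \alpha(m)[\sigma]=\alpha(m[\sigma])\in\Gamma(D)=D, \]
which means that $\alpha(m)\in W$. So $W$ is a submodel. By minimality, $W=Z$,
hence $D=Z$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a separated parametric module.
\begin{enumerate}
\item A model of $M$ is initial iff it is a minimal fixed point, iff it is a
  minimal pre-fixed point.
\item There is an initial model of $M$ iff there is a pre-fixed point. In that
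  case, the least submodel of any pre-fixed point is initial.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma~\ref{lem:lambek}, it suffices to show that any minimal pre-fixed
point $X$ is initial. Let $Y$ be any model, and let $Z$ be the least submodel of
$X\times Y$. The projection $p\colon Z\to X$ is injective by
Proposition~\ref{prop:injective}, hence an isomorphism by
Lemma~\ref{lem:basic}(iv). Composing $p^{-1}$ with the second projection gives a
morphism $X\to Y$, which is unique by Lemma~\ref{lem:basic}(iii).

(ii) Since $M$ preserves injections, any submodel of a pre-fixed point is a
pre-fixed point. The result thus follows from (i).
\end{proof}

\begin{cor}\label{cor:sub}
Let $M$ be any parametric module with an initial model $X$, and let $M'$ be a
separated parametric submodule of $M$. Then the least $M'$-submodel of $X$ is an
initial model of $M'$.
\end{cor}
\begin{proof}
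By Lemma~\ref{lem:lambek}, $X$ is a fixed point of $M$, hence a pre-fixed point
of $M'$.
\end{proof}

\begin{exa}
An element $x$ is closed as soon as it is fixed by all renamings. Indeed, by
\ref{N1} we may write $\sigma=\omega\circ\rho$ and $v=\omega\circ\rho'$, and then
$x[\sigma]=x\{\rho\}[\omega]=x\{\rho'\}[\omega]=x$. So morphisms preserve closed
elements, and these form a parametric submodule $\mathrm{Cl}(X)\subseteq X$. The
module
\[ M(X)=X^2+X^{(1)}+\mathrm{Cl}(X) \]
specifies a $\lambda$-calculus with a quotation operator that only applies to
closed terms. It does not preserve the surjection $\N\to1$, so it is neither a
quotient of a binding signature, nor induced by an endofunctor on sets. By
Corollary~\ref{cor:sub}, its initial model consists of those De Bruijn terms in
which all quoted subterms are closed.
\end{exa}

\section{Strength-based signatures}\label{s:strength}
In this section, we recall structurally strong endofunctors, and turn
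Theorem~\ref{thm:main} into a cardinal criterion for them.

\subsection{Structural strengths}
A \alert{pointed $\N$-module} is a module $Y$ over the De Bruijn monad $\N$,
with a linear map $v\colon\N\to Y$. We write its action $y\{\rho\}$. Morphisms
are linear maps preserving $v$. Any De Bruijn monad is a pointed $\N$-module.

Given two pointed $\N$-modules $Y$ and $Z$, let $Y\boxtimes Z$ be the quotient of
$Y\times Z^\N$ by $(y\{\rho\},\zeta)\sim(y,\zeta\circ\rho)$, and let
$y\boxtimes\zeta$ denote the class of $(y,\zeta)$. This is a pointed
$\N$-module, with $(y\boxtimes\zeta)\{\rho\}=y\boxtimes\zeta\{\rho\}$ and point
$n\mapsto v(n)\boxtimes v$.

\begin{defi}[\cite{BHL,HHLM}]
A \alert{structural strength} on $\Sigma\colon\Set\to\Set$ is a family of maps
$\st_{A,Y}\colon\Sigma A\times Y^\N\to\Sigma(A\times Y^\N)$, natural in the set
$A$ and the pointed $\N$-module $Y$, such that
\begin{align*}
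\st_{A,\N}(u,\id)&=\Sigma(x\mapsto(x,\id))(u),\\
\st_{A,Y\boxtimes Z}(u,\upsilon\boxtimes\zeta)&=
\Sigma(b)\bigl(\st_{A\times Y^\N,Z}(\st_{A,Y}(u,\upsilon),\zeta)\bigr),
\end{align*}
where $b((x,\upsilon),\zeta)=(x,\upsilon\boxtimes\zeta)$.
\end{defi}

\begin{nota}
For any $g\colon A\times Y^\N\to B$, let
$\overline g=\Sigma(g)\circ\st_{A,Y}\colon\Sigma A\times Y^\N\to\Sigma B$.
\end{nota}

\begin{defi}
A \alert{$\Sigma$-monoid} is a De Bruijn monad $X$, with substitution map $s$,
together with a map $a\colon\Sigma X\to X$ such that
$a(u)[\sigma]=a(\overline s(u,\sigma))$. Morphisms of $\Sigma$-monoids preserve
both structures.
\end{defi}

We will use the axioms through the following three rules.
\begin{lem}\label{lem:rules}
Let $g\colon A\times Y^\N\to B$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For all maps $l\colon A'\to A$ and $k\colon B\to B'$, and all
  morphisms $c\colon Y'\to Y$ of pointed $\N$-modules, we have
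  $\overline{k\circ g\circ(l\times c^\N)}=
  \Sigma k\circ\overline g\circ(\Sigma l\times c^\N)$.
\item\label{R2} If $Y=\N$, then $\overline g(u,\id)=\Sigma(g(-,\id))(u)$.
\item\label{R3} Let $g'\colon B\times Z^\N\to C$ and
  $g''\colon A\times U^\N\to C$, and let $c\colon Y\boxtimes Z\to U$ be a
  morphism of pointed $\N$-modules. If
  \begin{equation}\label{eq:fusion}
  g'(g(x,\upsilon),\zeta)=g''(x,c\circ(\upsilon\boxtimes\zeta))
  \end{equation}
  holds for all $x,\upsilon,\zeta$, then the same identity holds for
  $\overline g$, $\overline{g'}$, and $\overline{g''}$.
\end{enumerate}
\end{lem}
\begin{proof}
Rule~\ref{R1} is naturality, and~\ref{R2} is the first axiom. For~\ref{R3}, let
$h=g''\circ(\id\times c^\N)$, so that the hypothesis reads
$g'\circ(g\times\id)=h\circ b$. By naturality, the second axiom, and~\ref{R1},
\[ \overline{g'}(\overline g(u,\upsilon),\zeta)
=\Sigma(h\circ b)\bigl(\st(\st(u,\upsilon),\zeta)\bigr)
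=\overline h(u,\upsilon\boxtimes\zeta)
=\overline{g''}(u,c\circ(\upsilon\boxtimes\zeta)).\qedhere \]
\end{proof}

\begin{lem}\label{lem:MSigma}
Putting $M_\Sigma(X)=\Sigma X$ and $u[\sigma]=\overline s(u,\sigma)$ defines a
separated parametric module, whose category of models is that of
$\Sigma$-monoids.
\end{lem}
\begin{proof}
Associativity follows from~\ref{R3}, with $g=g'=g''=s$ and
$c(x\boxtimes\sigma)=x[\sigma]$. The unit law follows from~\ref{R1} with $c=v$,
and~\ref{R2}. For a morphism $f$, we have $f\circ s=s\circ(f\times f^\N)$, so
\ref{R1} gives $\Sigma f(u[\sigma])=\Sigma f(u)[f\circ\sigma]$. Separation is
Proposition~\ref{prop:separated}(ii), and the last claim holds by definition.
\end{proof}

\subsection{Substitution on the initial algebra}
Following the method of Fiore and Szamozvancev~\cite{FS}, we now equip the
initial $(\N+\Sigma)$-algebra with substitution, whenever it exists.

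\begin{prop}\label{prop:subst}
If $[v,a]\colon\N+\Sigma T\to T$ is an initial algebra, then there is a
substitution map making $(T,v,a)$ a $\Sigma$-monoid.
\end{prop}
\begin{proof}
\emph{Recursion.} For any pointed $\N$-module $Y$ and map $k\colon Y\to T$, there
is a unique map $g\colon T\times Y^\N\to T$, the \alert{traversal} of $(Y,k)$,
such that
\[ g(v(n),\upsilon)=k(\upsilon(n)),\qquad
   g(a(u),\upsilon)=a(\overline g(u,\upsilon)). \]
Indeed, let $E$ be the set of maps $Y^\N\to T$, with evaluation map
$e\colon E\times Y^\N\to T$. Make $E$ an $(\N+\Sigma)$-algebra through
$n\mapsto(\upsilon\mapsto k(\upsilon(n)))$ and
$u\mapsto(\upsilon\mapsto a(\overline e(u,\upsilon)))$. By~\ref{R1}, the two
equations say that the transpose $T\to E$ of $g$ is an algebra morphism.

\emph{Fusion.} Let $g,g',g''$ be the traversals of $(Y,k)$, $(Z,k')$, and
$(U,k'')$. Let $c\colon Y\boxtimes Z\to U$ be a morphism of pointed $\N$-modules
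such that $k''(c(y\boxtimes\zeta))=g'(k(y),\zeta)$ for all $y$ and $\zeta$. Then
\eqref{eq:fusion} holds. Indeed, let $A$ be the set of those $x\in T$ for which it
holds for all $\upsilon$ and $\zeta$. By the assumption on $c$, $A$ contains the
variables. By~\ref{R1} and~\ref{R3}, applied to the restrictions of $g$ and $g''$
to $A$, it is a subalgebra. Hence $A=T$.

\emph{Renaming.} Let $(x,\rho)\mapsto x\{\rho\}$ be the traversal of $(\N,v)$.
By~\ref{R1} and~\ref{R2}, the elements satisfying $x\{\id\}=x$ form a subalgebra,
so all elements do. Fusion with $Y=Z=U=\N$ and $c(n\boxtimes\rho)=\rho(n)$ gives
$x\{\rho\}\{\rho'\}=x\{\rho'\circ\rho\}$. Thus, $T$ is a pointed $\N$-module.

\emph{Substitution.} Let $(x,\sigma)\mapsto x[\sigma]$ be the traversal of
$(T,\id)$. We apply fusion three more times. In each line, $c$ is a well-defined
morphism thanks to the identities already obtained.
\[
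\begin{array}{lll}
(Y,Z,U) & c & \text{conclusion}\\ \hline
(\N,T,T) & n\boxtimes\sigma\mapsto\sigma(n) & x\{\rho\}[\sigma]=x[\sigma\circ\rho]\\
(T,\N,T) & y\boxtimes\rho\mapsto y\{\rho\} & x[\sigma]\{\rho\}=x[\sigma\{\rho\}]\\
(T,T,T) & y\boxtimes\tau\mapsto y[\tau] & x[\sigma][\tau]=x[\sigma[\tau]]
\end{array}
\]
Finally, by~\ref{R1} with $c=v$, the map $(x,\rho)\mapsto x[v\circ\rho]$ satisfies
the equations defining the traversal of $(\N,v)$. So $x[v\circ\rho]=x\{\rho\}$,
and in particular $x[v]=x$. Hence $T$ is a De Bruijn monad, and its underlying
pointed $\N$-module is the one we used to define substitution. The second
recursive equation is therefore the $\Sigma$-monoid law.
\end{proof}

\subsection{A cardinal criterion}
\begin{thm}\label{thm:strength}
For any structurally strong endofunctor $\Sigma$, the following are equivalent:
\begin{enumerate}
\item there is an initial $\Sigma$-monoid;
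\item there is an infinite cardinal $\kappa$ such that $|\Sigma\kappa|\le\kappa$;
\item there is an initial $(\N+\Sigma)$-algebra $T$.
\end{enumerate}
In that case, a unique substitution map makes $T$ a $\Sigma$-monoid, and this
$\Sigma$-monoid is initial.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By Lemmas~\ref{lem:MSigma} and~\ref{lem:lambek}, the
initial $\Sigma$-monoid $X$ satisfies $X\cong\N+\Sigma X$. Take $\kappa=|X|$.

(ii)$\Rightarrow$(iii). We use the following case of the Initial Algebra
Theorem~\cite{TAKR,AMM}: if an endofunctor $F$ on sets preserves injections and
there is an injection $FA\to A$, then $F$ has an initial algebra. The functor
$FA=\Sigma(\N+A)$ preserves injections, since $\N+{-}$ maps them to split ones,
and $|F\kappa|\le\kappa$. So $F$ has an initial algebra $B$. By the standard
rolling rule $\mu(H\circ G)\cong H(\mu(G\circ H))$, the set $\N+B$ carries an
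initial $(\N+\Sigma)$-algebra.

(iii)$\Rightarrow$(i). By Proposition~\ref{prop:subst}, some substitution map
makes $T$ a $\Sigma$-monoid. For any such map, $T$ is a fixed point by Lambek's
lemma for algebras, and it is minimal because submodels are subalgebras. So $T$
is initial by Theorem~\ref{thm:main}. Given two such substitution maps, the
isomorphism between the resulting $\Sigma$-monoids is an endomorphism of the
initial algebra, hence the identity. The two maps are thus equal.
\end{proof}

\begin{exa}
For a binding signature $S$ with set of operations $O$, the De Bruijn
$S$-algebras are the $\Sigma_S$-monoids, for a strength on a functor of the form
$\Sigma_S(A)=\sum_{o\in O}A^{p_o}$ with each $p_o$ finite~\cite[\S5]{HHLM}.
Taking $\kappa=\max(\aleph_0,|O|)$, we recover the initiality theorem
of~\cite{HHLM}.
\end{exa}

Structurally strong endofunctors are closed under sums~\cite[\S5]{HHLM}. By
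Theorem~\ref{thm:strength}, $\Sigma+\Sigma'$ has an initial model iff a single
infinite cardinal satisfies~(ii) for both summands. This is not automatic, as the
following example shows, with functors of the kind used in~\cite{ABLM}.

\begin{exa}
Any endofunctor has the structural strength
$\st(u,\upsilon)=\Sigma(x\mapsto(x,\upsilon))(u)$. For a class $C$ of cardinals,
let $\Pow_C(A)=\{U\subseteq A\mid|U|\in C\}+\{*\}$, where a map $f$ sends $U$ to
$f(U)$ if it is injective on $U$, and to $*$ otherwise. For $C=\{\aleph_0\}$,
condition~(ii) holds at $2^{\aleph_0}$ but not at $\aleph_0$. For the class $C'$
of all uncountable cardinals, it holds at $\aleph_0$ only; in particular,
$\Pow_{C'}$ is not accessible. So $\Pow_C$ and $\Pow_{C'}$ both have initial
models, while neither their sum nor their product does.
\end{exa}

\section{Unrestricted parametric modules}\label{s:limits}
By Theorem~\ref{thm:main}, whether a model $X$ of a separated module is initial
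only depends on the values of the module on the submonads of $X$. In this
section, we show that for unrestricted modules no bounded amount of information
is enough. In particular, minimal fixed points need not be initial.

\subsection{Loops and cliques}
Fix renamings $\rho_0$ and $\rho_1$ such that
$n\mapsto(\rho_0(n),\rho_1(n))$ enumerates all pairs of distinct natural
numbers, and let $\lambda$ be an infinite cardinal.

\begin{defi}
Let $X$ be a De Bruijn monad.
\begin{itemize}
\item A \alert{loop} is an element $e\in X$ such that $e\{\rho_0\}=e\{\rho_1\}$.
\item A \alert{$\lambda$-clique} consists of elements $x_s\in X$ for
  $s<\lambda$, and $e_{st}\in X$ for $s<t<\lambda$, such that
  $e_{st}\{\rho_0\}=x_s$ and $e_{st}\{\rho_1\}=x_t$.
\end{itemize}
\end{defi}

Morphisms preserve loops and cliques. Any closed element is a loop, and any loop
yields a constant $\lambda$-clique. Conversely, if $|X|<\lambda$, then any
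$\lambda$-clique has $x_s=x_t$ for some $s<t$, so that $e_{st}$ is a loop. For
large monads, this converse fails:

\begin{lem}\label{lem:clique}
There is a De Bruijn monad with a $\lambda$-clique and no loop.
\end{lem}
\begin{proof}
Let $|A|=2^\lambda$. Let $X\subseteq\Op(A)$ consist of all $g$ such that
$g(a)\ne g(b)$ whenever $a(n)\ne b(n)$ for all $n$. This is a submonad, and it
contains all injective maps $A^\N\to A$. If $a\colon\N\to A$ is injective, then
$a\circ\rho_0$ and $a\circ\rho_1$ differ everywhere. Since
$g\{\rho\}(a)=g(a\circ\rho)$, the monad $X$ has no loop.

Choose an injection $\iota\colon(\lambda+\{\bot,\top\})\times A^\N\to A$. Let
$x_s(a)$ be $\iota(\bot,a)$ if $a$ is constant, and $\iota(s,a)$ otherwise. For
$s<t$, put
\[ e_{st}(a\circ\rho_0)=x_s(a),\qquad e_{st}(a\circ\rho_1)=x_t(a), \]
and $e_{st}(c)=\iota(\top,c)$ for all other $c\in A^\N$. This is well defined:
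$\rho_0$ and $\rho_1$ are surjective, and $a\circ\rho_0=b\circ\rho_1$ means that
$a(i)=b(j)$ for all $i\ne j$, which forces $a$ and $b$ to be the same constant
map. All $x_s$ and $e_{st}$ are injective, so they form a $\lambda$-clique
in~$X$.
\end{proof}

\subsection{Initiality is not local}
\begin{defi}
Let $P$ be a class of De Bruijn monads such that $Y\in P$ whenever there is a
morphism $X\to Y$ with $X\in P$. For any parametric module $G$, the
\alert{collapse} $G_P$ is the parametric module defined by $G_P(X)=1$ if
$X\in P$, and $G_P(X)=G(X)$ otherwise. On a morphism $f\colon X\to Y$, it is the
unique map if $Y\in P$, and $G(f)$ otherwise.
\end{defi}

\begin{thm}\label{thm:nonlocal}
For any infinite cardinal $\kappa$, there are parametric modules $M$ and $M'$
such that:
\begin{enumerate}
\item $M$ and $M'$ agree on the full subcategory of De Bruijn monads of
  cardinality at most $\kappa$;
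\item $\N+1$ is an initial model of $M$;
\item $\N+1$ is a minimal fixed point of $M'$, but $M'$ has no initial model.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\lambda=\kappa^+$, and let $J=\lambda+\{(s,t)\mid s<t<\lambda\}$. Let $K(X)$
be the quotient of $J\times X^\N$ by the equivalence relation generated by
\[ ((s,t),\sigma\circ\rho_0)\sim(s,\sigma),\qquad
   ((s,t),\sigma\circ\rho_1)\sim(t,\sigma). \]
Substitution and morphisms act on the second component, which makes $K$ a
parametric module. A linear map $K(X)\to X$ is determined by its values on the
classes of the pairs $(i,v)$ with $i\in J$, and such maps correspond exactly to
the $\lambda$-cliques in $X$. Let
\[ G(X)=K(X)+\Pow(X)\times X, \]
where substitution and morphisms act on $\Pow(X)$ by direct image. Finally, let
$P$ be the class of monads having a loop, let $Q$ be the class of monads having a
$\lambda$-clique, and put $M=G_Q$ and $M'=G_P$.

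(i) The classes $P$ and $Q$ have the same members of cardinality at most
$\kappa$.

(ii) A model of $M$ outside $Q$ would have a linear map $K(X)\to X$, i.e., a
$\lambda$-clique, which is absurd. So all models lie in $Q$, and the structure map
$1\to X$ of a model picks a closed element. Conversely, any monad with a closed
element lies in $Q$. Models of $M$ are thus De Bruijn monads with a chosen closed
element, among which $\N+1$ is initial.

(iii) By (ii) and Lemma~\ref{lem:lambek}, $\N+1$ is a minimal fixed point of $M$.
By (i), it is also one for $M'$. Now let $X$ be as in Lemma~\ref{lem:clique}, so
that $M'(X)=G(X)$. The clique and the projection $\Pow(X)\times X\to X$ make $X$ a
model of $M'$. An initial model $T$ of $M'$ would map to $X$, hence have no loop,
so that $M'(T)=G(T)$. By Lemma~\ref{lem:lambek}, $\Pow(T)\times T$ would inject
into $T$, contradicting Cantor's theorem.
\end{proof}

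\begin{rem}\label{rem:gap}
The module $M'$ does not preserve the injection $\N\to\N+1$. There are also
modules which preserve injections without being separated. For an example, note
that the elements $x\in X$ such that $x[n\mapsto v(0)]=x$ form a monoid $U(X)$,
with product $xy=x[n\mapsto y]$. Let $M(X)$ be $U(X)+U(X)$ with trivial action,
where $\inj_1(x)$ and $\inj_2(y)$ are identified when $x$ and $y$ are mutually
inverse. As inverses are unique, $M$ preserves injections.

Any monoid $H$ is $U(H\times\N)$, for the De Bruijn monad $H\times\N$ in which
$(h,n)[\sigma]=(hh',n')$ when $\sigma(n)=(h',n')$. Consider the morphism from the
free monoid on $x,y$ to $\mathbb Z$ given by $x\mapsto1$ and $y\mapsto-1$. The
induced morphism of monads is injective on the union of the submonads generated
by $x$ and by $y$. Yet its image under $M$ identifies $\inj_1(x)$ with
$\inj_2(y)$.
\end{rem}

\section{Simply-typed extension}\label{s:types}
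In this section, we extend Theorem~\ref{thm:main} to a countable set $\TT$ of
types.

As in~\cite[\S7]{HHLM}, sets are replaced with $\TT$-indexed families of sets, and
$\N$ with the constant family $\bN$. Assignments are morphisms of families
$\bN\to X$. A \alert{De Bruijn $\TT$-monad} has variables $\bN\to X$ and a
type-preserving action of assignments, subject to the same three laws. Modules,
models, and all further notions of~\S\ref{s:monads}--\ref{s:main} are defined
accordingly, with subsets, unions, and injectivity understood typewise.

\begin{thm}
If $\TT$ is countable, then Theorem~\ref{thm:main} and Corollary~\ref{cor:sub}
hold for parametric modules over De Bruijn $\TT$-monads.
\end{thm}
\begin{proof}
The proofs of Lemmas~\ref{lem:basic} and~\ref{lem:lambek},
Proposition~\ref{prop:injective}, Theorem~\ref{thm:main}, and
Corollary~\ref{cor:sub} apply typewise as they stand. In the proof of
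Lemma~\ref{lem:transfer}, let $R$ be the set of morphisms $Z\to\bN$, let
$\Omega(\tau)=X(\tau)^R$, and let $\Op(\Omega)(\tau)$ be the set of maps from
assignments $\bN\to\Omega$ to $\Omega(\tau)$. That proof uses three properties of
assignments. Facts~\ref{N1} and~\ref{N2} hold typewise. In Step~3, \ref{N1} is
applied to a family indexed by $\TT\times\N$, which is countable by assumption.
Finally, the inclusion $\eta(Z)\subseteq\Omega_L$ requires each element of $Z$ to
be a value of some assignment, which we obtain by modifying $v$ at one index.
\end{proof}

\section{Equations}\label{s:equations}
In this section, we return to the untyped case and add equations.

\begin{defi}
An \alert{equation} over $M$ consists of a parametric module $E$ and two families
of maps $l_X,r_X\colon E(X)\to X$, natural in the model $X$ of $M$. A model
\alert{satisfies} the equation when $l_X=r_X$.
\end{defi}

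The equational theories of~\cite[\S8]{HHLM} correspond to the case where $M$ and
$E$ come from binding signatures. Since endofunctors on sets preserve
surjections, the next result applies to all $M_\Sigma$ with $\Sigma$ as in
Theorem~\ref{thm:strength}(ii).

\begin{cor}
Let $M$ be a separated module which preserves surjections and has a pre-fixed
point. Then, for any equation over $M$, the category of models satisfying it has
an initial object, which is a quotient of the initial model of $M$.
\end{cor}
\begin{proof}
Let $T$ be the initial model given by Theorem~\ref{thm:main}. The kernels of the
morphisms $T\to Y$, for $Y$ satisfying the equation, form a set of relations on
$T$. Choose one such $Y_i$ for each kernel, and let $T'$ be the image of $T$ in
$\prod_iY_i$. As $M(T)\to M(T')$ is surjective, $T'$ is a submodel. It satisfies
the equation by naturality, because the morphisms $T'\to Y_i$ are jointly
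injective. For any $Y$ satisfying the equation, $T\to Y$ factors through a unique
map $T'\to Y$. This map is a morphism because $T\to T'$, $T^\N\to T'^\N$, and
$M(T)\to M(T')$ are surjective. It is the only one, by initiality of $T$.
\end{proof}

\section{Conclusion}\label{s:conclusion}
We have characterised the initial models of separated parametric De Bruijn
modules as their minimal fixed points. For structurally strong endofunctors, this
gives a cardinal criterion which needs no further hypothesis, and which contains
the initiality theorem for binding signatures. For unrestricted parametric
modules, we have shown that initiality cannot be detected on monads of bounded
size.

Two questions remain open.
\begin{itemize}
\item Does Theorem~\ref{thm:main} hold for all parametric modules that preserve
  injections? By Remark~\ref{rem:gap}, this would be a strictly more general
  statement.
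\item Does it hold for modules over arbitrary monads on sets, as
  in~\cite{AHLM21}? Our proof of the transfer lemma relies on all operations
  having bounded arity.
\end{itemize}

\end{document}
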